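\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{chunk}[thm]{\hspace*{-1.065ex}}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bt}{\blacktriangledown}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Att}{Att}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Epi}{Epi}
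\DeclareMathOperator{\hh}{H}
\DeclareMathOperator{\cm}{CM}
\DeclareMathOperator{\Sn}{S}
\DeclareMathOperator{\V}{V}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hei}{ht}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Local cohomology of linked modules from a single complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{linkage of modules, local cohomology, Serre's condition}
\subjclass[2020]{13C40, 13D45, 13C14}

\begin{abstract}
Dehghani-Zadeh, Dibaei and Sadeghi determined how the Cohen-Macaulay property, Serre's conditions and local cohomology behave in a liaison class of modules over a Cohen-Macaulay local ring with a dualizing module. We deduce all parts of their theorem from one complex and one depth count, without transposes, Gorenstein dimensions or spectral sequences. We also obtain their equivalence between linked and colinked modules directly from Foxby equivalence.
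\end{abstract}
\maketitle

\section{Introduction}

Linkage is useful because information passes from one side of a link to the other. Peskine and Szpiro \cite{PS} showed that the Cohen-Macaulay property passes between linked ideals of a Gorenstein local ring. Schenzel, working with dualizing complexes, refined this in two ways. Serre's condition on one side is equivalent to the vanishing of certain local cohomology modules on the other \cite[Theorem 4.1]{Sc}. For generalized Cohen-Macaulay ideals, the intermediate local cohomology modules of the two sides are dual \cite[Corollary 3.3]{Sc}. Chardin \cite{Ch} used spectral sequences to find further relations for projective schemes.

Theories of linkage for modules were proposed by Yoshino and Isogawa \cite{YI}, Martsinkovsky and Strooker \cite{MS}, Nagel \cite{Na}, and Iima and Takahashi \cite{IT}. Versions of Schenzel's results for modules appear in \cite{MS,Na,Sa}. Dehghani-Zadeh, Dibaei and Sadeghi \cite{DDS} brought these theories together under the name of linkage by reflexive morphisms (see Definition \ref{def}). Their main theorem concerns linkage with respect to the category $\cm^n(R)$ of Cohen-Macaulay modules of codimension $n$. Write $\Sn_t(M)$ for the set of primes $\fp$ at which $M_\fp$ satisfies Serre's condition $(S_t)$.

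\begin{thm}[{\cite[Theorem 1.1]{DDS}}]\label{main}
Let $(R,\fm,k)$ be a $d$-dimensional Cohen-Macaulay quotient of a Gorenstein local ring, and let $M$, $N$ belong to one liaison class with respect to $\cm^n(R)$.
\begin{enumerate}[\rm(i)]
\item If one of $M$, $N$ is Cohen-Macaulay, then so is the other.
\item Suppose that $M$ and $N$ are oddly linked, and let $W\subseteq\Spec R$ be open, or merely stable under generalization. Then $W\subseteq\Sn_t(M)$ if and only if
$$W\cap\Att_R\hh^j_\fm(N)=\emptyset\quad\text{whenever }\dim N-t<j<\dim N.$$
\item If $M$ and $N$ are evenly linked, then $\hh^i_\fm(M)\cong\hh^i_\fm(N)$ for $0<i<d-n$.
\item If $M$ and $N$ are oddly linked and $M$ is generalized Cohen-Macaulay, then $N$ is generalized Cohen-Macaulay and
$$\hh^i_\fm(M)\cong\Hom_R(\hh^{d-n-i}_\fm(N),E_R(k))\quad\text{for }0<i<d-n.$$
\end{enumerate}
\end{thm}

The only earlier proof known to us in this generality is that of \cite[Corollary 4.22]{DDS}, where each part has its own argument. Part (i) uses Gorenstein dimension with respect to a semidualizing module. Part (ii) rests on Foxby's exact sequence for the transpose, Golod's change of rings theorem, and a relative form of the Auslander-Bridger theorem on torsionfree modules \cite[Theorem 2.9]{DDS}. Part (iv) needs, in addition, a comparison of the link with the transpose and a computation with the transposes of successive syzygies of the transpose \cite[Lemmas 4.9 and 4.18]{DDS}.

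We give a proof that uses none of these tools. It relies only on textbook facts about the dualizing module $\omega$ and local cohomology. After reducing to $n=0$, we dualize a free resolution of $\Hom_R(M,\omega)$ to get a complex
$$0\to M\to\omega^{b_1}\to\omega^{b_2}\to\cdots.$$
Its cohomology in degree $i>0$ is $\Ext^i_R(N,\omega)$ for \emph{every} direct link $N$ of $M$, and this gives (iii). If the first $i$ of these modules have finite length and $i<\dim R$, a depth count gives
\begin{equation}\tag{$*$}
\hh^i_\fm(M)\cong\Ext^i_R(N,\omega).
\end{equation}
Parts (i) and (iv) follow from $(*)$ at $\fm$, and both implications in (ii) follow from $(*)$ at suitable primes.

The ingredients have precedents. The complex is the $\omega$-analogue of a construction of Auslander and Bridger \cite{AB}, and it takes the place of the truncated dualizing complex in \cite{Sc}. The depth count is the one behind the acyclicity lemma of Peskine and Szpiro \cite{PS0}. The reduction to $n=0$ and the invariance of the Ext modules under even linkage are in \cite[Lemma 4.10 and Theorem 4.21]{DDS}. Localization at a minimal bad prime is used in \cite[Theorem 3.3]{Sa}. Forms of $(*)$ are obtained by means of transposes in \cite[Theorem 5.1]{Sa} and \cite[Proposition 4.19]{DDS}, where they serve to prove duality. Our simplification is to prove $(*)$ first, straight from the definition of a link, and to let it replace the theory of torsionfree modules altogether.

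We also give a short proof of the other theorem in the introduction of \cite{DDS}. The notation is explained in Section 4.

\begin{thm}[{\cite[Theorem 1.3]{DDS}}]\label{second}
Let $K$ be a semidualizing module over a commutative Noetherian ring $R$. Then $K\otimes_R-$ and $\Hom_R(K,-)$ give an adjoint equivalence between the modules in $\cA_K(R)$ that are linked with respect to $\cP^n(R)$ and the modules in $\cB_K(R)$ that are colinked with respect to $\cP^n_K(R)$.
\end{thm}

Here the point is to record a link by its kernel instead of its image. The functor $\Hom_R(K,-)$ then carries colinking to linking, and no criterion for being linked or colinked is needed.

The paper \cite{DDS} also contains extensions of both theorems, such as its Theorems 4.11 and 5.26, which we do not treat. No result of \cite{DDS} is used below. Section 2 recalls the definition of linkage and the standard facts we need. Theorem \ref{main} is proved in Section 3, and Theorem \ref{second} is proved, independently, in Section 4.

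\section*{Convention}

Rings are commutative and Noetherian. Modules are finitely generated, except for local cohomology modules, injective envelopes and Matlis duals. Over a local ring $(R,\fm,k)$ we put $(-)^\vee=\Hom_R(-,E_R(k))$. The zero module has infinite depth. A module $M$ satisfies $(S_t)$ if $\depth M_\fq\geq\min\{t,\dim M_\fq\}$ for all primes $\fq$. It is generalized Cohen-Macaulay if $\hh^i_\fm(M)$ has finite length for all $i<\dim M$. For homomorphisms $f$ and $g$, we write $f\equiv g$ if $\alpha f=g\beta$ for some isomorphisms $\alpha$ and $\beta$.

\section{Preliminaries}

The following covers both linkage and colinkage as defined in \cite[Definitions 3.4, 3.8, 5.9 and 5.13]{DDS}.

\begin{dfn}\label{def}
Let $\cX$ be a class of $R$-modules of grade $n$, and let $T$ be a contravariant functor on $R$-modules with $T(\cX)\subseteq\cX$. Let $\Epi(\cX)$ consist of the epimorphisms $\phi:X\twoheadrightarrow M$ with $X\in\cX$ and $M$ of grade $n$. If $j:\ker\phi\to X$ is the inclusion, then $T(j)$ induces an epimorphism
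$$\LL(\phi):T(X)\twoheadrightarrow\im T(j)\subseteq T(\ker\phi).$$
Modules $M$ and $N$ are \emph{directly linked} if there are $\phi,\psi\in\Epi(\cX)$ with
$$M=\im\phi,\qquad N=\im\psi,\qquad \psi\equiv\LL(\phi),\qquad\phi\equiv\LL(\psi).$$
A module is \emph{linked} if it is directly linked to some module. Two modules are in one \emph{liaison class} if a chain of direct links joins them. They are \emph{evenly} (resp.\ \emph{oddly}) \emph{linked} if there is such a chain of even (resp.\ odd) length.

When $R$ is Cohen-Macaulay and local with dualizing module $\omega$, \emph{linkage with respect to} $\cm^n(R)$ is the case $\cX=\cm^n(R)$, $T=\Ext^n_R(-,\omega)$.
\end{dfn}

\begin{chunk}\label{rees}\textbf{Rees' isomorphism.}
If $\bx=x_1,\dots,x_n$ is a regular sequence on an $R$-module $B$, then
$$\Ext^n_R(-,B)\cong\Hom_R(-,B/\bx B)$$
as functors on $R/(\bx)$-modules \cite[Lemma 1.2.4]{BH}. The isomorphism is natural because it is a composite of connecting homomorphisms.
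\end{chunk}

\begin{chunk}\label{dual}\textbf{Dualizing modules.}
Let $R$ be as in Theorem \ref{main}. We use the following facts.
\begin{enumerate}[\rm(i)]
\item $R$ has a dualizing module $\omega$, which is maximal Cohen-Macaulay. For a prime $\fp$ and an $R$-regular sequence $\bx$, the modules $\omega_\fp$ and $\omega/\bx\omega$ are dualizing over $R_\fp$ and $R/(\bx)$ respectively \cite[Theorems 3.3.5 and 3.3.6]{BH}. In particular, $\depth\omega_\fp=\hei\fp$.
\item Put $(-)^\dagger=\Hom_R(-,\omega)$. If $X$ is maximal Cohen-Macaulay, then so is $X^\dagger$, the evaluation map $X\to X^{\dagger\dagger}$ is bijective, and $\Ext^i_R(X,\omega)=0$ for $i>0$ \cite[Theorem 3.3.10]{BH}.
\item (Local duality.) $\hh^i_\fm(A)\cong\Ext^{d-i}_R(A,\omega)^\vee$ for every finitely generated module $A$ and every integer $i$ \cite[Corollary 3.5.9]{BH}.
\item If $A$ is finitely generated, then $\Att_R(A^\vee)=\Ass_R A$, and $A$ has finite length if and only if $A^\vee$ does \cite[Section 10.2]{BS}.
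\end{enumerate}
\end{chunk}

\section{Cohen-Macaulay linkage}

We begin with the depth count, which holds over any local ring $(R,\fm)$.

\begin{lem}\label{count}
Let $i>0$, and let $C:\ 0\to M\to C^1\to C^2\to\cdots$ be a complex in which $M\to C^1$ is injective. If $\depth C^j>i$ for all $j\geq1$ and $\hh^1(C),\dots,\hh^i(C)$ have finite length, then $\hh^i_\fm(M)\cong\hh^i(C)$.
\end{lem}

\begin{proof}
Put $Q=C^1/M$. Since $\depth C^1>i$, we have $\hh^i_\fm(M)\cong\hh^{i-1}_\fm(Q)$. With $M'=\im(C^1\to C^2)$, there is an exact sequence
$$0\to\hh^1(C)\to Q\to M'\to0.$$
If $i=1$, it gives $\hh^0_\fm(Q)=\hh^1(C)$, because $\hh^1(C)$ has finite length and $\hh^0_\fm(M')\subseteq\hh^0_\fm(C^2)=0$. If $i>1$, it gives $\hh^{i-1}_\fm(Q)\cong\hh^{i-1}_\fm(M')$, because a module of finite length has no higher local cohomology. By induction on $i$, applied to $0\to M'\to C^2\to C^3\to\cdots$, the last module is isomorphic to $\hh^i(C)$.
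\end{proof}

For the rest of this section, $R$ is as in Theorem \ref{main}.

\begin{chunk}\label{reduce}\textbf{Reduction to $n=0$.}
Fix a chain of links from $M$ to $N$. It involves finitely many modules $X\in\cm^n(R)$. Their direct sum has grade $n$, so one $R$-regular sequence $\bx$ of length $n$ annihilates them all. Put $S=R/(\bx)$. The modules $X$ are maximal Cohen-Macaulay over $S$, and the members of the chain are $S$-modules of dimension $d-n=\dim S$. By \ref{rees} and \ref{dual}(i), the chain is a chain of links with respect to $\cm^0(S)$.

Identify $\Spec S$ with $\V(\bx)$. For $S$-modules, local cohomology, Matlis duals, attached primes, and the depths and dimensions of localizations are the same over $R$ and over $S$. A prime outside $\V(\bx)$ belongs to $\Sn_t(M)$ and is attached to no $S$-module. We may therefore replace $R$ by $S$ and $W$ by $W\cap\V(\bx)$.
\end{chunk}

From now on $n=0$, and we write $\cE^i(-)=\Ext^i_R(-,\omega)$.

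\begin{chunk}\label{basic}\textbf{Linked modules embed in sums of copies of $\omega$.}
By definition, a linked module $M$ is nonzero and embeds in a module $A^\dagger$. Dualizing an epimorphism $R^s\twoheadrightarrow A$ embeds $M$ in $\omega^s$. Hence the evaluation map $M\to M^{\dagger\dagger}$ is injective, and every associated prime of $M$ has height zero. As each $R_\fp$ is equidimensional, it follows that
\begin{equation}\tag{\ref{basic}.1}
\dim M_\fp=\hei\fp\ \text{ if }M_\fp\neq0,\qquad \hh^0_{\fp R_\fp}(M_\fp)=0\ \text{ if }\hei\fp>0.
\end{equation}
In particular, $\dim M=d$. By local duality over $R_\fp$, the Matlis dual of $\cE^i(M)_\fp$ is $\hh^{\hei\fp-i}_{\fp R_\fp}(M_\fp)$. Thus, for $i>0$,
\begin{equation}\tag{\ref{basic}.2}
\cE^i(M)_\fp\neq0\ \Longrightarrow\ i<\hei\fp.
\end{equation}
\end{chunk}

\begin{lem}\label{complex}
Let $M$ be a linked module and let $\cdots\to F_2\to F_1\to M^\dagger\to0$ be a free resolution. Form the complex
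$$C:\quad 0\to M\to F_1^\dagger\to F_2^\dagger\to\cdots,$$
which starts with the injection $M\hookrightarrow M^{\dagger\dagger}\hookrightarrow F_1^\dagger$ and has $F_i^\dagger$ in degree $i$. Then $\hh^i(C)\cong\cE^i(N)$ for all $i>0$ and every module $N$ directly linked to $M$.
\end{lem}

\begin{proof}
The link provides an epimorphism $\phi:X\twoheadrightarrow M$ with $X$ maximal Cohen-Macaulay, and an exact sequence
$$0\to M^\dagger\xrightarrow{\phi^\dagger}X^\dagger\to N\to0.$$
Splicing gives a resolution $\cdots\to F_2\to F_1\to X^\dagger\to N\to0$ by maximal Cohen-Macaulay modules. These are acyclic for $(-)^\dagger$ by \ref{dual}(ii), so $\cE^i(N)$ is the $i$th cohomology of
$$0\to X^{\dagger\dagger}\to F_1^\dagger\to F_2^\dagger\to\cdots.$$
Identify $X^{\dagger\dagger}$ with $X$. By naturality of the evaluation map, the first differential is the composite $X\xrightarrow{\phi}M\to F_1^\dagger$. Since $\phi$ is onto, replacing $X$ by $M$ leaves the cohomology in positive degrees unchanged.
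\end{proof}

\begin{prop}\label{key}
Let $M$ and $N$ be linked modules.
\begin{enumerate}[\rm(a)]
\item If $M$ and $N$ are evenly linked, then $\cE^i(M)\cong\cE^i(N)$ for all $i>0$.
\item Suppose that $M$ and $N$ are oddly linked. Let $\fp$ be a prime and let $0<i<\hei\fp$. If the $R_\fp$-modules $\cE^1(N)_\fp,\dots,\cE^i(N)_\fp$ have finite length, then
$$\hh^i_{\fp R_\fp}(M_\fp)\cong\cE^i(N)_\fp.$$
\end{enumerate}
\end{prop}

\begin{proof}
(a). The complex in Lemma \ref{complex} does not depend on the link. So any two direct links of one module have isomorphic $\cE^i$ for $i>0$. Apply this along the chain, two steps at a time.

(b). By (a) and Lemma \ref{complex}, the complex $C$ of $M$ satisfies $\hh^j(C)\cong\cE^j(N)$ for all $j>0$. In positive degrees the terms of $C_\fp$ are direct sums of copies of $\omega_\fp$, which has depth $\hei\fp>i$. Apply Lemma \ref{count} to $C_\fp$.
\end{proof}

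\begin{proof}[Proof of Theorem \ref{main}]
By \ref{reduce} we may take $n=0$, so that $\dim M=\dim N=d$.

(i). We may assume that $M$ and $N$ are directly linked, that $N$ is Cohen-Macaulay, and that $d>0$. Then $\cE^i(N)=0$ for $i>0$, so $\hh^i_\fm(M)=0$ for $0<i<d$ by Proposition \ref{key}(b). Also $\hh^0_\fm(M)=0$ by (\ref{basic}.1).

(ii). Put $Z=\bigcup_{0<i<t}\Supp\cE^i(N)$. We claim that $\Sn_t(M)=\Spec R\setminus Z$. By (\ref{basic}.1), a prime $\fp$ lies in $\Sn_t(M)$ exactly when
\begin{equation}\tag{$**$}
\hh^i_{\fq R_\fq}(M_\fq)=0\quad\text{for all primes }\fq\subseteq\fp\text{ and all }0<i<\min\{t,\hei\fq\}.
\end{equation}
If $\fp\notin Z$, then $\cE^i(N)_\fq=0$ for all $\fq\subseteq\fp$ and $0<i<t$, so Proposition \ref{key}(b) gives $(**)$. If $\fp\in Z$, choose a minimal element $\fq$ of $Z$ contained in $\fp$. The modules $\cE^i(N)_\fq$ with $0<i<t$ then have finite length, and one of them is nonzero. For that index we have $i<\hei\fq$, by (\ref{basic}.2) applied to $N$. Proposition \ref{key}(b) now gives $\hh^i_{\fq R_\fq}(M_\fq)\neq0$, so $(**)$ fails. This proves the claim.

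Since $W$ is stable under generalization, it avoids $\Supp\cE^i(N)$ if and only if it avoids $\Ass_R\cE^i(N)$. By \ref{dual}(iii) and (iv), the latter set equals $\Att_R\hh^{d-i}_\fm(N)$. The assertion follows on putting $j=d-i$.

(iii). Take Matlis duals in Proposition \ref{key}(a) and use local duality.

(iv). We may assume that $d>0$. By local duality, $\cE^j(M)$ has finite length for every $j>0$. Proposition \ref{key}(b), with $\fp=\fm$ and the two modules interchanged, gives
$$\hh^{d-i}_\fm(N)\cong\cE^{d-i}(M)\quad\text{for }0<i<d.$$
Together with $\hh^0_\fm(N)=0$, this shows that $N$ is generalized Cohen-Macaulay. Taking Matlis duals gives $\hh^{d-i}_\fm(N)^\vee\cong\hh^i_\fm(M)$.
\end{proof}

\section{Colinkage and Foxby equivalence}

Now let $R$ be any commutative Noetherian ring. Let $K$ be semidualizing, that is, $R\to\Hom_R(K,K)$ is bijective and $\Ext^{>0}_R(K,K)=0$. Put $(-)^\bt=\Hom_R(K,-)$.

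\begin{chunk}\label{foxby}\textbf{Foxby classes.}
The Auslander class $\cA_K(R)$ consists of the modules $M$ for which the natural map $M\to(K\otimes_RM)^\bt$ is bijective and $\Tor^R_{>0}(K,M)=0=\Ext^{>0}_R(K,K\otimes_RM)$. The Bass class $\cB_K(R)$ consists of the modules $N$ for which the natural map $K\otimes_RN^\bt\to N$ is bijective and $\Ext^{>0}_R(K,N)=0=\Tor^R_{>0}(K,N^\bt)$. The $\cP_K$-dimension of a module is the least length of a resolution by modules $K\otimes_RP$ with $P$ projective. We quote three facts from Takahashi and White.
\begin{enumerate}[\rm(i)]
\item $\cA_K(R)$ contains the modules of finite projective dimension. If two terms of a short exact sequence lie in $\cA_K(R)$, then so does the third, and likewise for $\cB_K(R)$ \cite[1.9]{TW}.
\item $K\otimes_R-$ and $(-)^\bt$ give an adjoint equivalence between $\cA_K(R)$ and $\cB_K(R)$. Moreover, $N^\bt\in\cA_K(R)$ implies $N\in\cB_K(R)$ \cite[Theorems 2.8 and 2.12]{TW}.
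\item The $\cP_K$-dimension of any module $N$ equals $\pd_RN^\bt$ \cite[Corollary 2.10 and Theorem 2.11]{TW}.
\end{enumerate}

Let $\cP^n(R)$ (resp.\ $\cP^n_K(R)$) be the class of modules whose grade and projective dimension (resp.\ $\cP_K$-dimension) both equal $n$. Since $\Supp K=\Spec R$, we have $\Ass_RN^\bt=\Ass_RN$. Thus $N$ and $N^\bt$ have the same support and the same grade, and (iii) gives
\begin{equation}\tag{\ref{foxby}.1}
Y\in\cP^n_K(R)\iff Y^\bt\in\cP^n(R).
\end{equation}
In particular, $\cP^n_K(R)\subseteq\cB_K(R)$.
\end{chunk}

\begin{chunk}\label{kernels}\textbf{Links in terms of kernels.}
\emph{Linkage with respect to} $\cP^n(R)$ is Definition \ref{def} for the functor $T=\Ext^n_R(-,R)$. This functor preserves $\cP^n(R)$, as one sees by dualizing a projective resolution of length $n$. \emph{Colinkage with respect to} $\cP^n_K(R)$ is the same definition for the functor $D=\Ext^n_R((-)^\bt,K)$.

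For a monomorphism $j:U\to X$, let $\lambda_T(j)$ be the inclusion $\ker T(j)\to T(X)$, and define $\lambda_D(j)$ likewise. Call $j$ \emph{$\cX$-admissible} if $X\in\cX$ and $\coker j$ has grade $n$. Up to $\equiv$, an epimorphism and the inclusion of its kernel determine each other. Under this correspondence $\LL$ becomes $\lambda_T$ or $\lambda_D$. So $M$ is linked with respect to $\cP^n(R)$ exactly when $M\cong\coker j$ for a monomorphism $j$ such that
\begin{equation}\tag{\ref{kernels}.1}
j\text{ and }\lambda_T(j)\text{ are }\cP^n(R)\text{-admissible, and }\lambda_T^2(j)\equiv j.
\end{equation}
Similarly, $N$ is colinked with respect to $\cP^n_K(R)$ exactly when $N\cong\coker j$ for a monomorphism $j$ such that
\begin{equation}\tag{\ref{kernels}.2}
j\text{ and }\lambda_D(j)\text{ are }\cP^n_K(R)\text{-admissible, and }\lambda_D^2(j)\equiv j.
\end{equation}
\end{chunk}

\begin{lem}\label{commute}
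Let $j:U\to Y$ be a monomorphism with $Y\in\cP^n_K(R)$.
\begin{enumerate}[\rm(i)]
\item $j$ is $\cP^n_K(R)$-admissible if and only if $j^\bt$ is $\cP^n(R)$-admissible.
\item $D(Y)\in\cP^n_K(R)$ and $\lambda_D(j)^\bt\equiv\lambda_T(j^\bt)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i). The module $Q=\coker(j^\bt)$ embeds in $(\coker j)^\bt$, and the epimorphism $K\otimes_RY^\bt\cong Y\twoheadrightarrow\coker j$ factors through $K\otimes_RQ$. Hence $Q$ and $\coker j$ have the same support, and so the same grade. Now use (\ref{foxby}.1).

(ii). Choose an $R$-regular sequence $\bx$ of length $n$ that annihilates $Y$, and put $S=R/(\bx)$. By \ref{foxby}(i), each $R/(x_1,\dots,x_s)$ lies in $\cA_K(R)$. Hence $(K/\bx K)^\bt\cong S$, and the vanishing of $\Tor_1^R(K,R/(x_1,\dots,x_s))$ for all $s$ shows that $\bx$ is $K$-regular. For $S$-modules $A$, \ref{rees} gives natural isomorphisms
\begin{align*}
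\Ext^n_R(A,K)^\bt&\cong\Hom_R(A,K/\bx K)^\bt\cong\Hom_R(A,(K/\bx K)^\bt)\\
&\cong\Hom_R(A,S)\cong T(A).
\end{align*}
Thus $D(Y)^\bt\cong T(Y^\bt)\in\cP^n(R)$, and $D(Y)\in\cP^n_K(R)$ by (\ref{foxby}.1). Naturality gives $D(j)^\bt\equiv T(j^\bt)$. The second assertion follows because $(-)^\bt$ preserves kernels.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
By \ref{foxby}(ii), it suffices to show that each of the two functors takes the one class of modules into the other.

Let $N\in\cB_K(R)$ be the cokernel of a map $j:U\to Y$ satisfying (\ref{kernels}.2). By Lemma \ref{commute}, $j^\bt$ satisfies (\ref{kernels}.1). By \ref{foxby}(i) we have $U\in\cB_K(R)$, so $\Ext^1_R(K,U)=0$ and $\coker(j^\bt)\cong N^\bt$. Hence $N^\bt$ is linked.

Conversely, let $M\in\cA_K(R)$ be the cokernel of a map $\iota:V\to X$ satisfying (\ref{kernels}.1). Then $V,X\in\cA_K(R)$ and $\Tor^R_1(K,M)=0$. So $j=K\otimes_R\iota$ is a monomorphism with cokernel $K\otimes_RM$, and $j^\bt\equiv\iota$. Its target lies in $\cP^n_K(R)$ by (\ref{foxby}.1). By Lemma \ref{commute}, both $j$ and $\lambda_D(j)$ are admissible, and
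$$\lambda_D^2(j)^\bt\equiv\lambda_T^2(\iota)\equiv\iota.$$
By \ref{foxby}(ii), the source and target of $\lambda_D^2(j)$ therefore lie in $\cB_K(R)$. Consequently
$$\lambda_D^2(j)\equiv K\otimes_R\lambda_D^2(j)^\bt\equiv K\otimes_R\iota=j.$$
Thus $j$ satisfies (\ref{kernels}.2), and $K\otimes_RM$ is colinked.
\end{proof}

\end{document}
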